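# A short proof of the Kohler–Krzyżak theorems on over-parametrized deep networks learned by gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohler and Krzyżak proved a general error bound for an over-parametrized deep logistic network trained by gradient descent. They deduced the rate $n^{-1/(1+d)+\epsilon}$ for Hölder regression functions, and its analogue for interaction models. We give a short, self-contained proof of all three theorems, for the same estimate and under weaker hypotheses. We compare the trained network with an integral over the initial weights. A volume-preserving shear of the biases makes this integral a convolution, so the approximation step becomes ordinary kernel smoothing.

## 1. The estimate and the theorems

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. in $\mathbb R^d\times\mathbb R$, and let $m(x)=\mathbf E[Y\mid X=x]$. We assume throughout that, for some $R,c_5>0$,
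$$
X\in[-R,R]^d,\qquad m(X)\text{ is bounded},\qquad \mathbf E\,e^{c_5Y^2}<\infty. \tag{1}
$$
Write $\ell=\log n$, $\|f\|^2=\int f^2\,d\mathbf P_X$ and $\|Y-f\|_n^2=\frac1n\sum_i(Y_i-f(X_i))^2$. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$.

**Network.** Fix $L,r\ge1$ and $s\in\{1,\dots,d\}$, and let $\sigma(z)=1/(1+e^{-z})$ act coordinatewise. A subnetwork with weights $\theta=(A_j,v_j)_{j=1}^L\in\mathbb R^P$ is the function $g_\theta:\mathbb R^s\to(0,1)$ given by
$$
y^0=x,\qquad y^j=\sigma(A_jy^{j-1}+v_j)\in\mathbb R^r,\qquad g_\theta(x)=y^L_1 .
$$
The entries of $A_jy^{j-1}+v_j$ are the *pre-activations* of layer $j$. The full network is
$$
f_w(x)=\sum_I\sum_{k=1}^K a_{I,k}\,g_{\theta_{I,k}}(x_I),\qquad w=(a,\boldsymbol\theta),
$$
where $I$ runs over the $s$-element subsets of $\{1,\dots,d\}$. The case $s=d$ is the basic network of [KK]. The case $s=d^*$ is their network for interaction models.

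**Training.** Fix $c_1,c_2,c_4,\tau>0$ and $c_3\ge0$. Let $\Theta\subset\mathbb R^P$ be the box in which the $r(s+1)$ entries of $(A_1,v_1)$ have modulus at most $c_2\ell^2n^\tau$ and all other entries have modulus at most $c_1\ell^2$. Start from $a^0=0$, with the $\theta^0_{I,k}$ uniform on $\Theta$ and independent of each other and of the data. Train all weights by
$$
w^{t+1}=w^t-\lambda\nabla F(w^t),\qquad F(w)=\|Y-f_w\|_n^2+c_3|a|^2 .
$$
The estimate $m_n$ is $f_{w^T}$ truncated to $[-\beta,\beta]$, where $\beta=c_4\ell$. We assume throughout that, for some constant $\kappa$ and all large $n$,
$$
n\le K\le n^\kappa,\qquad 0<\lambda\le K^{-3/2},\qquad 1\le\lambda T\le\kappa\ell. \tag{2}
$$

**Convention.** All statements are for sufficiently large $n$, and $\tilde O(z)$ means $O(\ell^Cz)$ for some constant $C$. Implied constants depend only on the fixed parameters, the law of $(X,Y)$, and the smooth functions being approximated.

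**Theorem A (general bound).** *Let $s=d$. Let $\vartheta_1,\dots,\vartheta_{\tilde K}\in\Theta$ and $\alpha\in\mathbb R^{\tilde K}$ be deterministic; they and $\tilde K$ may depend on $n$. If $K\ge\tilde K\,n^{r(d+1)\tau+1}$, then*
$$
\mathbf E\|m_n-m\|^2\le \tilde O(n^{\tau d-1})+|\alpha|^2+4\sup_{\max_k|\bar\vartheta_k-\vartheta_k|_\infty\le1}\Big\|\sum_{k=1}^{\tilde K}\alpha_kg_{\bar\vartheta_k}-m\Big\|^2 .
$$

For $p>0$ put $q=\lceil p\rceil-1$. Call $f:\mathbb R^s\to\mathbb R$ *$p$-smooth* if $f\in C^q$ and its partial derivatives of order $q$ are Hölder continuous with exponent $p-q$.

**Theorem B (rates).** *Let $X\in[0,1]^d$ and $m(x)=\sum_Im_I(x_I)$ on $[0,1]^d$, where the $m_I$ are $p$-smooth for some $p>0$. If $L\ge2$, $r\ge2s$ and $K\ge n^{r(s+1)\tau+2}$, then*
$$
\mathbf E\|m_n-m\|^2\le O(n^{-2p\tau})+\tilde O(n^{\tau s-1}).
$$

**These statements contain Theorems 1–3 of [KK].** There $\lambda=1/L_n$ and $T=\lceil c_6L_n\ell\rceil$, with $L_n\ge\ell^{10L+10}K^{3/2}$. Hence $c_6\ell\le\lambda T\le c_6\ell+1$, and their conditions on $K$ give the rest of (2).

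- Theorem A implies their Theorem 1, whose supremum is over the larger radius $\log n$.
- In Theorem B take $\tau=1/(1+s)$, $p\in[1/2,1]$ and $K=n^{6s+r+2}\ge n^{r+2}$. The bound is $\tilde O(n^{-1/(1+s)})$. This gives their Theorem 2 for $s=d$ and their Theorem 3 for $s=d^*$.

Their factor $n^\epsilon$ absorbs our logarithms. Their constants absorb the finitely many small $n$, because $|m_n|\le\beta$.

## 2. Previous work and what is new

The proof in [KK] has eight lemmas, five of which are proved by reference to earlier papers. It also imports a truncation argument from [BK], and Theorems 9.4, 9.5 and 11.4 of [GKKW] on VC classes and uniform deviations.

The closest later proof that I know is by Drews and Kohler [DK2]. They obtain the same rates without the penalty, by using convexity in the output weights. Kohler [K] obtains $n^{-2p/(2p+d)+\epsilon}$ for all $p\ge1/2$, using a linearization of the network and a new approximation theorem. His initialization is different, and his depth and width grow with $p$. Kohler, Krzyżak and Molinero Römer extend that result to dependent and manifold data [KKM1]. For a randomly pruned network they replace $n^\epsilon$ by a logarithmic factor [KKM2].

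The contribution here is the proof. It rests on three simplifications.

1. **An integral as comparator.** We compare the trained network with a Monte Carlo approximation of $\int\phi(\theta)g_\theta\,d\theta$, whose error is a variance computation. This removes the argument that the initialization hits prescribed neighbourhoods, and the second uniform deviation bound in [KK].
2. **One bump at one scale.** Averaging a bump network over a cube of weights, and shearing that cube, gives an exact convolution kernel. This removes the multiscale expansion, the grids adapted to $\mathbf P_X$, the boundary strips and the replication of subnetworks.
3. **One regularity estimate.** A subnetwork is bounded by $1$ on a small complex polydisc. Cauchy's inequalities then give the gradient, Hessian and entropy bounds.

The other ingredients are known ideas, and all are proved below. Lemma 2 is a compact form of [DK2, Lemma 1]; see also [KKM1, Lemma 2]. Sampling an integral representation goes back to [B] and [RR]. Bounding entropy through smoothness in $x$ follows [KK], who credit Li, Gu and Ding. Counting Taylor coefficients is classical [KT]. The bump is a variant of the box network of [DK1], and the correction used for $p>1$ is iterated "twicing" [SM]. No result on neural networks, approximation theory or empirical processes is assumed.

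The proof also gives somewhat more than [KK]. It needs no relation among the constants $c_i$, and no sup-norm bound on the comparison network in Theorem A. With $\tau=1/(2p+s)$, Theorem B gives the minimax rate $n^{-2p/(2p+s)}$ of [S] up to logarithms. This holds for every $p>0$, already at depth $2$ and width $2s$.

## 3. An oracle inequality

Put $\delta=n^{\tau s-1}$. For a deterministic family $\phi=(\phi_I)$ in $L^2(\Theta)$, with Lebesgue measure, define
$$
G\phi(x)=\sum_I\int_\Theta\phi_I(\theta)\,g_\theta(x_I)\,d\theta,\qquad \|\phi\|_2^2=\sum_I\int_\Theta\phi_I^2\,d\theta .
$$

**Proposition.** *Uniformly in $\phi$,*
$$
\mathbf E\|m_n-m\|^2\le4\|G\phi-m\|^2+\tilde O\Big(\delta+\frac{n^{r(s+1)\tau}}{K\delta}\,\|\phi\|_2^2\Big). \tag{3}
$$

For large $n$ we have $|m(X)|\le\beta$, so $\|m_n-m\|^2\le4\beta^2$. This proves (3) if $\delta\ge1$. We therefore assume $1/n\le\delta\le1$ in this section.

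Let $\mathcal E=\{\max_i|Y_i|\le\beta\}$. By (1) and Markov's inequality,
$$
\mathbf P(|Y|>\beta)\le\mathbf P(\mathcal E^c)=O\big(ne^{-c_5c_4^2\ell^2}\big)=O(n^{-4}). \tag{4}
$$
Let $\Theta'$ be the box $\Theta$ with $c_1,c_2$ replaced by $c_1+1,c_2+1$, and let
$$
W=\{w:\ |a|\le\ell^2,\ \theta_{I,k}\in\Theta'\text{ for all }I,k\}.
$$
This set is deterministic and convex. It contains the Euclidean ball of radius $\ell^2$ about $w^0$.

### 3.1 Regularity

**Lemma 1.** *Let $\rho=\ell^{-2L-1}$, $\theta\in\Theta'$ and $x\in[-R,R]^s$. Then $(\theta',x')\mapsto g_{\theta'}(x')$ is holomorphic and bounded by $1$ on the complex polydisc*
$$
|\theta'-\theta|_\infty<\rho,\qquad |x'-x|_\infty<\rho n^{-\tau}.
$$
*In particular, the first and second partial derivatives of $g_\theta(x)$ in $\theta$ are $\tilde O(1)$.*

*Proof.* On the strip $|\operatorname{Im}z|<\pi/2$ we have $\operatorname{Re}e^{-z}>0$. So $\sigma$ is holomorphic there, $|\sigma|\le1$, and $|\sigma'(z)|=|\sigma(z)\sigma(-z)|\le1$.

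Let $\varepsilon_j$ be the largest change of a pre-activation in layer $j$ when $(\theta,x)$ is replaced by $(\theta',x')$. The identity $A'y'-Ay=(A'-A)y'+A(y'-y)$ gives $\varepsilon_1=O(\ell^2\rho)$. If $\varepsilon_j\le1$, the new pre-activations lie in the strip. The outputs of layer $j$ then have modulus at most $1$ and change by at most $\varepsilon_j$. The same identity gives
$$
\varepsilon_{j+1}\le(r+1)\rho+r(c_1+1)\ell^2\varepsilon_j .
$$
By induction, $\varepsilon_j=O(\ell^{2j}\rho)=O(1/\ell)$ for all $j\le L$. Thus all pre-activations stay in the strip, which proves the first claim. Cauchy's inequalities bound the stated derivatives by $2/\rho^2$. ∎

### 3.2 Gradient descent

**Lemma 2.** *On $\mathcal E$ we have $w^T\in W$, and for every vector $b$ of output weights,*
$$
F(w^T)\le(1+\delta)\,\|Y-f_{(b,\boldsymbol\theta^0)}\|_n^2+\tilde O(|b|^2/\delta).
$$

*Proof.* Let $w\in W$. The function $w\mapsto f_w(X_i)$ has only $O(K)$ nonzero partial derivatives of orders one and two, since different subnetworks share no weights. Each is $\tilde O(1)$ by Lemma 1. So its gradient and Hessian have norm $\tilde O(\sqrt K)$. Also $|Y_i-f_w(X_i)|\le\beta+O(\sqrt K|a|)=\tilde O(\sqrt K)$. By the product rule and (2),
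$$
|\nabla F|,\ \|\nabla^2F\|_{\rm op}\le\tilde O(K)\le1/\lambda\qquad\text{on }W. \tag{5}
$$

We claim that for all $t<T$,
$$
|w^{t+1}-w^t|^2\le2\lambda\big(F(w^t)-F(w^{t+1})\big). \tag{6}
$$
Suppose this holds at all steps before $t$. Since $F\ge0$ and $F(w^0)\le\beta^2$, Cauchy–Schwarz gives
$$
|w^t-w^0|^2\le t\sum_{j<t}|w^{j+1}-w^j|^2\le2\lambda T\beta^2=O(\ell^3)\le(\ell^2-1)^2. \tag{7}
$$
By (5) the next step has length at most $1$, so the segment from $w^t$ to $w^{t+1}$ lies in $W$. Taylor's formula and (5) give $F(w^{t+1})\le F(w^t)-\frac\lambda2|\nabla F(w^t)|^2$, which is (6). This proves the claim, and (7) for all $t\le T$. In particular $w^T\in W$.

Since $F$ is convex in $a$, (6) gives
$$
\begin{aligned}
|a^{t+1}-b|^2-|a^t-b|^2&=2\lambda\langle\nabla_aF(w^t),b-a^t\rangle+|a^{t+1}-a^t|^2\\
&\le2\lambda\big(F(b,\boldsymbol\theta^t)-F(w^{t+1})\big).
\end{aligned}
$$
Sum over $t<T$. Using $a^0=0$, $F(w^{t+1})\ge F(w^T)$ and $\lambda T\ge1$, we get
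$$
F(w^T)\le\max_{t<T}F(b,\boldsymbol\theta^t)+|b|^2/2 .
$$
By Lemma 1, Cauchy–Schwarz and (7), at every $X_i$,
$$
|f_{(b,\boldsymbol\theta^t)}-f_{(b,\boldsymbol\theta^0)}|\le\tilde O(1)\sum_{I,k}|b_{I,k}|\,|\theta^t_{I,k}-\theta^0_{I,k}|\le\tilde O(|b|).
$$
The lemma follows from $(y+z)^2\le(1+\delta)y^2+(1+1/\delta)z^2$. ∎

### 3.3 Generalization

Write $D_n(f)=\|Y-f\|_n^2-\|Y-m\|_n^2$.

**Lemma 3.** $\ \mathbf E\big[1_{\mathcal E}\big(\|m_n-m\|^2-2D_n(m_n)\big)\big]\le\tilde O(\delta)$.

*Proof. A finite net.* Cover $[-R,R]^s$ by $\tilde O(n^{\tau s})$ cubes of side $\rho n^{-\tau}$ with centres $x^0\in[-R,R]^s$. For $w\in W$, each $I$ and each centre, expand
$$
\sum_ka_{I,k}\,g_{\theta_{I,k}}(x^0+\rho n^{-\tau}z)=\sum_{\nu\in\mathbb N_0^s}\xi_\nu z^\nu .
$$
By Lemma 1, this function is holomorphic and bounded by $M=\sqrt K\ell^2$ on the unit polydisc. Its coefficients are real, so $\xi_\nu\in[-M,M]$ by Cauchy's inequalities.

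Let $J=\lceil\ell^2\rceil$ and divide $[-M,M]$ into $2^J$ equal intervals. For each $I$, each centre and each $\nu\in\{0,\dots,J-1\}^s$, record the interval containing $\xi_\nu$. If $w$ and $w'$ have the same record, then for $|z|_\infty\le1/2$ their series differ by at most
$$
2M2^{-J}\sum_\nu2^{-(\nu_1+\dots+\nu_s)}+2M\sum_{\max_i\nu_i\ge J}2^{-(\nu_1+\dots+\nu_s)}=O(M2^{-J}).
$$
As $K\le n^\kappa$, it follows that $|f_w-f_{w'}|\le1/n$ on $[-R,R]^d$.

Choose one $w\in W$ for each record that occurs, and truncate $f_w$ to $[-\beta,\beta]$. This gives a deterministic finite set $H$ with
$$
\log|H|\le\tilde O(n^{\tau s}J^{s+1})=\tilde O(n\delta).
$$
On $\mathcal E$, Lemma 2 shows that $m_n$ is within $1/n$ of some $f\in H$, uniformly on $[-R,R]^d$. Replacing $m_n$ by $f$ changes the expression in the lemma by $O(\beta/n)$. So it suffices to bound the mean of
$$
\Delta=1_{\mathcal E}\max_{f\in H}\big(\|f-m\|^2-2D_n(f)\big).
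$$

*An exponential moment.* Fix $f\in H$ and let
$$
Z=(Y-f(X))^2-(Y-m(X))^2,\qquad Z'=Z\,1_{\{|Y|\le\beta\}}.
$$
Then $\mathbf EZ=\|f-m\|^2$ and $|Z'|\le4\beta|f(X)-m(X)|\le8\beta^2$. On $\{|Y|>\beta\}$ we have $|Z|\le8Y^2$, so (4) and Cauchy–Schwarz give $\mathbf EZ'\ge\|f-m\|^2-1/n$.

Put $\mu=1/(32\beta^2)$. Since $e^{-z}\le1-z+z^2$ for $|z|\le1$,
$$
\mathbf Ee^{-\mu Z'}\le1+\frac\mu n-(\mu-16\beta^2\mu^2)\|f-m\|^2\le\exp\Big(\frac1n-\frac\mu2\|f-m\|^2\Big).
$$
On $\mathcal E$, the quantity $nD_n(f)$ agrees with a sum of $n$ independent copies of $Z'$. Hence
$$
\mathbf E\Big[1_{\mathcal E}\exp\Big(\frac{n\mu}2\big(\|f-m\|^2-2D_n(f)\big)\Big)\Big]\le e .
$$
Summing over $H$ gives $\mathbf Ee^{n\mu\Delta/2}\le1+e|H|$. By Jensen's inequality,
$$
\mathbf E\Delta\le\frac{2}{n\mu}\log(1+e|H|)=\tilde O(\delta).\qquad∎
$$

### 3.4 Proof of the Proposition

Let $V=\operatorname{vol}\Theta=\tilde O(n^{r(s+1)\tau})$, and set
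$$
b_{I,k}=\frac VK\,\phi_I(\theta^0_{I,k}),\qquad f^*=f_{(b,\boldsymbol\theta^0)},\qquad B=\mathbf E|b|^2=\frac VK\|\phi\|_2^2 .
$$
For each $x$, the value $f^*(x)$ is a sum of independent terms. Its mean is $G\phi(x)$, and its variance is at most $B$ because $|g_\theta|\le1$. Let $N=\mathbf E(Y-m(X))^2$. Since $f^*$ is independent of the data,
$$
\mathbf E\|Y-f^*\|_n^2=N+\mathbf E\|f^*-m\|^2\le N+\|G\phi-m\|^2+B .
$$
On $\mathcal E$, truncation does not increase any residual, so $\|Y-m_n\|_n^2\le F(w^T)$. By (4) and Cauchy–Schwarz, $\mathbf E[1_{\mathcal E}\|Y-m\|_n^2]\ge N-1/n$. Lemma 2 therefore gives
$$
\begin{aligned}
\mathbf E[1_{\mathcal E}D_n(m_n)]&\le(1+\delta)\big(N+\|G\phi-m\|^2+B\big)+\tilde O(B/\delta)-N+1/n\\
&\le2\|G\phi-m\|^2+\tilde O(\delta+B/\delta).
\end{aligned}
$$
By Lemma 3,
$$
\mathbf E\|m_n-m\|^2\le2\,\mathbf E[1_{\mathcal E}D_n(m_n)]+\tilde O(\delta)+4\beta^2\,\mathbf P(\mathcal E^c).
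$$
Together with (4), these two bounds prove (3). ∎

## 4. Proof of Theorem A

All sides of $\Theta$ have length at least $1$. So each $\vartheta_k$ lies in an axis-parallel unit cube $Q_k\subset\Theta$. Take $\phi=\sum_k\alpha_k1_{Q_k}$.

Then $G\phi$ is the mean of $\sum_k\alpha_kg_{\bar\vartheta_k}$ when each $\bar\vartheta_k$ is uniform on $Q_k$. By Jensen's inequality, $\|G\phi-m\|^2$ is at most the supremum in the theorem.

Moreover $\|\phi\|_2^2\le(\sum_k|\alpha_k|)^2\le\tilde K|\alpha|^2$. By the assumption on $K$, the last term of (3) is at most
$$
\tilde O\big(|\alpha|^2/(n\delta)\big)=\tilde O(n^{-\tau d})\,|\alpha|^2\le|\alpha|^2.\qquad∎
$$

## 5. Proof of Theorem B

Put $h=n^{-\tau}$.

**Lemma 4.** *Let $L\ge2$ and $r\ge2s$, and let $f:\mathbb R^s\to\mathbb R$ be $p$-smooth. There is $\phi\in L^2(\Theta)$ with*
$$
\|\phi\|_2=O(h^{-s}),\qquad \sup_{x\in[0,1]^s}\Big|\int_\Theta\phi(\theta)g_\theta(x)\,d\theta-f(x)\Big|=O(h^p).
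$$

*Proof. A bump.* Let $\gamma=\ell^{3/2}$. Define $\theta^*$ by the following pre-activations, where $y$ is the output of the preceding layer and all unmentioned weights are zero:

- the first $2s$ neurons of layer $1$ have $\gamma(2\pm x_i/h)$, for $i=1,\dots,s$;
- the first neuron of layer $2$ has $\gamma(y_1+\dots+y_{2s}-2s+\frac12)$;
- the first neuron of each later layer has $\gamma(y_1-\frac12)$.

Let $\theta\in Q=\theta^*+[0,1]^P$ and $|x|_\infty\le2$. Each of these formulas, evaluated at the actual input of its layer, then gives the pre-activation up to $O(1)$.

If $|x|_\infty\le h$, the first $2s$ outputs of layer $1$ are all $1-o(1)$. By induction, the first neuron of every later layer has pre-activation at least $\gamma/3$. If $|x|_\infty\ge3h$, one of those $2s$ outputs is $o(1)$. By induction, the first neuron of every later layer has pre-activation at most $-\gamma/3$. Hence the positive function $\psi(x)=\int_Qg_\theta(x)\,d\theta$ satisfies
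$$
\psi(x)\ge\tfrac12\ \text{ if }|x|_\infty\le h,\qquad \psi(x)\le e^{-\gamma/3}\ \text{ if }3h\le|x|_\infty\le2. \tag{8}
$$

*Its translates.* For $u\in[-1,2]^s$, let $Q_u$ be the image of $Q$ under the shear that replaces $v_1$ by $v_1-A_1u$ and fixes all other weights. This map has determinant $1$ and turns $g_\theta(x)$ into $g_\theta(x-u)$. Therefore
$$
\operatorname{vol}Q_u=1,\qquad\int_{Q_u}g_\theta(x)\,d\theta=\psi(x-u). \tag{9}
$$
On $Q_u$ the first-layer weights are $O(\gamma n^\tau)$ and the others are $O(\gamma)$. Since $\gamma=o(\ell^2)$, we have $Q_u\subset\Theta$.

*Kernel smoothing.* By (8), $\omega=\int_{[-3h,3h]^s}\psi\ge h^s$. Define an averaging operator $S$ and a function $\tilde f$ by
$$
Sf(x)=\frac1\omega\int_{[-3h,3h]^s}\psi(z)f(x-z)\,dz,\qquad \tilde f=\sum_{j=0}^q(1-S)^jf .
$$
Since $f$ is locally bounded, $\tilde f=O(1)$ on $[-1,2]^s$. We claim that, uniformly on $\mathbb R^s$,
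$$
f-S\tilde f=(1-S)^{q+1}f=O(h^p). \tag{10}
$$

For $p\le1$, which covers the range in [KK], we have $\tilde f=f$ and (10) is immediate from the Hölder condition. In general, the equality is a telescoping sum. The function $(1-S)^{q+1}f$ is an average of differences $\Delta_{z_0}\cdots\Delta_{z_q}f$ with $|z_j|_\infty\le3h$, where $\Delta_zf(x)=f(x)-f(x-z)$. Each such difference at $x$ equals
$$
\int_{[0,1]^q}\big(\Delta_{z_0}\partial_{z_1}\cdots\partial_{z_q}f\big)(x-t_1z_1-\dots-t_qz_q)\,dt=O(h^{p-q}h^q),
$$
where $\partial_z=z\cdot\nabla$. This proves (10).

Now take
$$
\phi(\theta)=\frac1\omega\int_{[-1,2]^s}\tilde f(u)\,1_{Q_u}(\theta)\,du .
$$
Minkowski's inequality and (9) give $\|\phi\|_2=O(1/\omega)=O(h^{-s})$. For $x\in[0,1]^s$ we have $x+[-3h,3h]^s\subset[-1,2]^s\subset x+[-2,2]^s$. So Fubini's theorem, (9) and (8) give
$$
\int_\Theta\phi(\theta)g_\theta(x)\,d\theta=\frac1\omega\int_{[-1,2]^s}\tilde f(u)\,\psi(x-u)\,du=S\tilde f(x)+O(h^{-s}e^{-\gamma/3}).
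$$
The last term decays faster than every power of $n$, and (10) completes the proof. ∎

Apply Lemma 4 to each $m_I$. The resulting family $\phi$ satisfies $\|G\phi-m\|^2=O(n^{-2p\tau})$ and $\|\phi\|_2^2=O(n^{2\tau s})$. Since $K\ge n^{r(s+1)\tau+2}$,
$$
\frac{n^{r(s+1)\tau}}{K\delta}\|\phi\|_2^2=O\Big(\frac{n^{2\tau s-2}}{\delta}\Big)=O(\delta).
$$
Theorem B now follows from (3). ∎

## References

Theorem and lemma numbers refer to the arXiv versions where these are listed.

[B] A. R. Barron, Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Trans. Inform. Theory* 39 (1993).

[BK] B. Bauer and M. Kohler, On deep learning as a remedy for the curse of dimensionality in nonparametric regression. *Ann. Statist.* 47 (2019).

[DK1] S. Drews and M. Kohler, On the universal consistency of an over-parametrized deep neural network estimate learned by gradient descent. *Ann. Inst. Statist. Math.* 76 (2024).

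[DK2] S. Drews and M. Kohler, Analysis of the expected $L_2$ error of an over-parametrized deep neural network estimate learned by gradient descent without regularization. arXiv:2311.14609.

[GKKW] L. Györfi, M. Kohler, A. Krzyżak and H. Walk, *A Distribution-Free Theory of Nonparametric Regression*. Springer, 2002.

[K] M. Kohler, On the rate of convergence of an over-parametrized deep neural network regression estimate learned by gradient descent. *IEEE Trans. Inform. Theory* 72 (2026); arXiv:2504.03405.

[KK] M. Kohler and A. Krzyżak, Analysis of the rate of convergence of an over-parametrized deep neural network estimate learned by gradient descent. *IEEE Trans. Inform. Theory* 71 (2025); arXiv:2210.01443.

[KKM1] M. Kohler, A. Krzyżak and V. Molinero Römer, Estimation of a regression function from dependent data by over-parametrized deep neural networks learned by gradient descent. arXiv:2608.25718.

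[KKM2] M. Kohler, A. Krzyżak and V. Molinero Römer, Learning of deep neural network regression estimates using gradient descent with pruning. arXiv:2608.25743.

[KT] A. N. Kolmogorov and V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14 (1959).

[RR] A. Rahimi and B. Recht, Weighted sums of random kitchen sinks: replacing minimization with randomization in learning. *Advances in Neural Information Processing Systems* 21 (2008).

[S] C. J. Stone, Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10 (1982).

[SM] W. Stuetzle and Y. Mittal, Some comments on the asymptotic behavior of robust smoothers. In *Smoothing Techniques for Curve Estimation*, Lecture Notes in Math. 757, Springer, 1979.
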